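\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Limits of strongly irreducible operators]
{Limits of strongly irreducible operators and Jordan decompositions in type $\mathrm{II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strongly irreducible operator, relative commutant, Jordan decomposition, $K_0$-group, strong generator}
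\subjclass[2020]{Primary 46L10; Secondary 47A58, 47C15, 46L54}

\begin{abstract}
In this paper, we prove the Herrero--Jiang theorem for every type $\mathrm{II}_1$ factor $\M$ with separable predual: an operator is a norm limit of strongly irreducible operators if and only if its spectrum is connected.
Moreover, a generic operator with connected spectrum is strongly irreducible.
More precisely, we approximate an arbitrary operator in $\M$ by operators whose relative commutant is exactly $H^\infty(\Omega)$, where $\Omega$ is a small neighborhood of the given spectrum.
The approximants have unique Jordan decompositions, and $K_0$-groups of relative commutants decide the similarity of those that are strongly irreducible.
We also determine the norm closure of the strong generators of the hyperfinite type $\mathrm{II}_1$ factor.
\end{abstract}

\maketitle

\section{Introduction}

Type $\mathrm{II}_1$ factors are continuous analogues of matrix algebras, and several basic theorems on matrices have counterparts in them.
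The eigenvalue distribution becomes the Brown measure \cite{Brown}, sums of generalized eigenspaces become the projections of Haagerup and Schultz \cite{HS}, and Schur's triangular form becomes the decomposition of Dykema, Sukochev, and Zanin \cite{DSZ}.
This paper is concerned with the Jordan canonical form.

An operator $T$ in a factor $\M$ is \emph{strongly irreducible} relative to $\M$ if $0$ and $1$ are the only idempotents in $\{T\}'\cap\M$.
The strongly irreducible matrices are those similar to a Jordan block.
For Hilbert space operators the notion is due to Gilfeather \cite{Gil} and, independently, to Z.~Jiang, who proposed it as the basis of an infinite-dimensional Jordan theory; see \cite{JW}.
A strongly irreducible operator has connected spectrum, since Riesz idempotents commute with it.
The central theorem of the subject, due to Herrero and Jiang \cite{HJ}, is an approximate converse: in $\mathcal B(\mathcal H)$, every operator with connected spectrum is a norm limit of strongly irreducible operators.
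The uniqueness of strongly irreducible decompositions and their similarity classification were later described by the $K$-theory of commutants \cite{CFJ,JGJ}.

In type $\mathrm{II}_1$ factors, Halmos's theorem \cite{Hal} that irreducible operators form a dense $G_\delta$ set remains true when the predual is separable \cite{FSW}.
Work on strong irreducibility has concentrated on examples.
Let $u,v$ be irrational rotation unitaries generating the hyperfinite type $\mathrm{II}_1$ factor $\R$.
The operator $u+v$ was treated in \cite{FJLX}, and operators $uf(v)$ with continuous weights in \cite{ZFS}.
Recently, Fang, Jiang, Ma, and Shi \cite{FJMS} modeled the relative commutants of the operators $uf(v)$ by weighted shifts, and proved that every type $\mathrm{II}_1$ factor with separable predual contains a strongly irreducible operator.
Our first result says how large the class is.
Write $\Conn(\M)$ for the set of operators in $\M$ with connected spectrum.
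This set is norm closed.

\begin{mainthm}\label{A}
Let $\M$ be a type $\mathrm{II}_1$ factor with separable predual.
\begin{enumerate}
\item The norm closure of the set of strongly irreducible operators in $\M$ is $\Conn(\M)$.
\item The strongly irreducible operators contain a dense $G_\delta$ subset of $\Conn(\M)$.
\end{enumerate}
\end{mainthm}

Both parts are proved in Section~\ref{sec SI}.
They come from an approximation theorem that identifies the whole relative commutant.
We call $\Omega\subseteq\mathbb C$ \emph{admissible} if it is a finite union of open disks such that no two boundary circles are tangent and no three have a common point.
We say that $T\in\M$ has \emph{holomorphic commutant over $\Omega$} if there is a bounded algebra isomorphism from $H^\infty(\Omega)$ onto $\{T\}'\cap\M$ that sends the coordinate function $z$ to $T$.
In this case $\sigma(T)=\overline\Omega$, because $\{T\}'\cap\M$ is inverse closed.

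\begin{mainthm}\label{B}
Let $\M$ be a type $\mathrm{II}_1$ factor with separable predual, $T\in\M$, and $\varepsilon>0$.
There exist an admissible set $\Omega$ and an operator $T'\in\M$ with holomorphic commutant over $\Omega$ such that
\[
\|T'-T\|<\varepsilon,\qquad
\sigma(T)\subseteq\Omega\subseteq\{z\colon\operatorname{dist}(z,\sigma(T))<\varepsilon\},
\]
and every component of $\Omega$ meets $\sigma(T)$.
\end{mainthm}

Theorem~\ref{B} is contained in Theorem~\ref{thm main}.
An exact Jordan decomposition cannot exist for all operators in $\M$, since no normal operator has a strongly irreducible direct summand.
The next theorem shows that it exists, and is unique, on the dense set provided by Theorem~\ref{B}.
Here $V(\mathcal A)$ is the monoid of equivalence classes of idempotent matrices over an algebra $\mathcal A$, and $\mathbb N=\{0,1,2,\ldots\}$.

\begin{mainthm}\label{C}
Let $T\in\M$ have holomorphic commutant over an admissible set with $m$ components.
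\begin{enumerate}
\item $T$ is similar in $\M$ to a direct sum of $m$ strongly irreducible operators with pairwise disjoint spectra.
\item $V(\{T\}'\cap\M)\cong\mathbb N^m$ and $K_0(\{T\}'\cap\M)\cong\mathbb Z^m$.
For each $n$, the finite strongly irreducible decomposition of the $n$-fold direct sum $T^{(n)}$ is unique up to similarity and permutation.
\item Two operators $T_1,T_2\in\M$ with holomorphic commutants over connected admissible sets are similar in $\M$ if and only if $K_0(\{T_1\oplus T_2\}'\cap M_2(\M))\cong\mathbb Z$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{C} is proved in Section~\ref{sec K0}.
Following \cite{FJMS}, we call $T\in\R$ a \emph{strong generator} if $W^*(XTX^{-1})=\R$ for every invertible $X\in\R$.
Their existence was established in \cite[Theorem~C]{FJMS}.
We show in Section~\ref{sec SG} that a disconnected spectrum is the only obstruction to approximation by them.

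\begin{mainthm}\label{D}
Let $\R\subseteq\M$ be an irreducible inclusion of type $\mathrm{II}_1$ factors with separable preduals, where $\R$ is hyperfinite.
The strong generators of $\R$ that are strongly irreducible relative to $\M$ have norm closure $\Conn(\R)$.
\end{mainthm}

The proof in $\mathcal B(\mathcal H)$ rests on the Fredholm index, Cowen--Douglas operators, and the similarity orbit theorem.
We keep from \cite{HJ,JW} the idea of joining the diagonal entries of a triangular matrix through unsolvable Sylvester equations, but the other tools have to be replaced.
A small perturbation of $T$ has the form $\left(\begin{smallmatrix}S&C\\0&A\end{smallmatrix}\right)$, where $S$ is a direct sum of explicit weighted shifts of the kind studied in \cite{FJMS}.
The difficulty is that $S$ may occupy a corner of very small trace.
Thus $C$ has a very large kernel, while almost nothing is known about $A$; an operator in $\R$ need not even have a nontrivial invariant projection \cite{OAI}.

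We show that, for a generic pair $(C,A)$, the small corner nevertheless controls the entire commutant.
By Popa's freeness theorem \cite{Popa95}, it is enough to check this after adding free circular elements to $C$ and $A$ in an ultrapower.
Smoothing by free or random noise is a familiar device for Brown measures \cite{HS,Sni}.
Here it gives a polynomial lower bound in the observability test of Hautus \cite{Hau}, whereas our shifts have approximate eigenvectors with exponentially small error.
A $\db$-argument plays these two rates against each other.
The estimates use the finite trace, and we do not treat factors of type $\mathrm{II}_\infty$ or $\mathrm{III}$.

\emph{Organization of the paper.}
Section~\ref{sec pre} collects facts on intertwiners, approximate eigenvalues, and circular elements.
The shifts are constructed in Section~\ref{sec blocks}.
Section~\ref{sec commutant} contains the $\db$-argument and the proof of Theorem~\ref{B}.
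Theorems~\ref{A}, \ref{C}, and \ref{D} are proved in Sections~\ref{sec SI}, \ref{sec K0}, and \ref{sec SG}, respectively.

\tableofcontents

\section{Preliminaries}\label{sec pre}

Throughout, $\N\subseteq\M$ is an inclusion of type $\mathrm{II}_1$ factors with separable preduals and $\N'\cap\M=\mathbb C1$.
Operators are constructed in $\N$, and their commutants are computed in $\M$.
For Theorems~\ref{A}--\ref{C} one may take $\N=\M$.
If $p\in\N$ is a nonzero projection, then $p\N p\subseteq p\M p$ is an inclusion of the same kind.
We fix a free ultrafilter $\omega$ on $\mathbb N$ and a $\|\cdot\|_2$-dense sequence $(a_l)$ in $\M$.
The trace of $\M$, and of its tracial ultrapower $\M^\omega$, is denoted by $\tau$.

Spectra, spectral projections, and Brown measures of elements of a corner are taken in that corner.
For such an element $x$ and $\eta>0$, put
\[
P_\eta(x)=\chi_{[0,\eta]}(|x|).
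\]
Since the algebra is finite, $\tau(P_\eta(x))=\tau(P_\eta(x^*))$, and these projections are nonzero when $x$ is not invertible.
If $g$ is a projection in the corner with $\|xg\|\leqslant\eta$, then $\tau(g)\leqslant\tau(P_\eta(x))$.

\subsection{Brown measures and disjoint operators}

The Brown measure $\mu_x$ is a probability measure supported in $\sigma(x)$.
It is invariant under similarity.
For a block triangular operator it is the trace-weighted average of the Brown measures of the diagonal entries \cite{Brown}.
By the Haagerup--Schultz theorem \cite[Theorem~1.1]{HS}, for each Borel set $\Gamma$ there is a largest $x$-invariant projection $Q(x,\Gamma)$ in the factor on which the restriction of $x$ has Brown measure concentrated on $\Gamma$.
Its normalized trace is $\mu_x(\Gamma)$, and its range is invariant under every bounded operator commuting with $x$.
In particular, $Q(x,\Gamma)\in W^*(x)$.

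Let $e,f\in\M$ be orthogonal nonzero projections.
We call $x\in e\M e$ and $y\in f\M f$ \emph{disjoint} if the equations $xw=wy$ in $e\M f$ and $w'x=yw'$ in $f\M e$ have only the zero solution.

\begin{lemma}\label{lem disjoint}
\begin{enumerate}
\item If $\mu_x$ and $\mu_y$ are mutually singular, then $x$ and $y$ are disjoint.
\item Let $T\in\M$ be block upper triangular with pairwise disjoint diagonal entries.
Then every $X\in\{T\}'\cap\M$ is block upper triangular and is determined by its diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\Gamma$ with $\mu_x(\Gamma)=0$ and $\mu_y(\Gamma)=1$.
In $(e+f)\M(e+f)$ we have $f\leqslant Q(x\oplus y,\Gamma)$, and the traces agree, so the two projections are equal.
A solution $w$ commutes with $x\oplus y$ and therefore leaves the range of $f$ invariant.
Hence $w=0$.
The other equation is symmetric.

(2) Suppose that $X\ne0$, and choose a nonzero entry $X_{ij}$ with $i-j$ maximal.
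The $(i,j)$ entry of $TX=XT$ reads $T_{ii}X_{ij}=X_{ij}T_{jj}$, so $i=j$.
Thus $X$ is upper triangular and has nonzero diagonal.
\end{proof}

\subsection{Approximate eigenvalues}

The next lemma turns finitely many points of the spectrum into eigenvalues on small corners.

\begin{lemma}\label{lem corner}
Let $T\in\N$, let $\Omega\supseteq\sigma(T)$ be open, and let $\rho>0$.
Let $\lambda_1,\ldots,\lambda_m\in\sigma(T)$, with repetitions allowed.
There are nonzero projections $p_1,\ldots,p_m,q\in\N$ with sum $1$ such that
\[
T_0=\sum_{j=1}^m\lambda_jp_j+Tq
\]
satisfies $\|T-T_0\|<\rho$ and $\sigma(qTq)\subseteq\Omega$.
\end{lemma}

\begin{proof}
For $\eta>0$, put $e_j=P_\eta(T-\lambda_j)\ne0$ and $t=\min_j\tau(e_j)/(m+1)$.
Choose successively projections $p_j\leqslant e_j\wedge(1-\sum_{i<j}p_i)$ of trace $t$, and let $q=1-\sum_jp_j\ne0$.
Then $\|T-T_0\|\leqslant m\eta$.
For small $\eta$, this is less than $\rho$, and $\sigma(T_0)\subseteq\Omega$ by upper semicontinuity of the spectrum.
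Since $qT_0=qTq$, the operator $q(T-\lambda)q$ is right invertible in $q\N q$ whenever $\lambda\notin\sigma(T_0)$.
By finiteness it is invertible.
\end{proof}

We also need a variant of the theorem of Davis and Rosenthal \cite{DR} on unsolvable Sylvester equations.

\begin{lemma}\label{lem link}
Let $x\in e\N e$ and $y\in f\N f$, and let $\Lambda\subseteq\sigma(x)\cap\sigma(y)$ be countable.
For a norm dense set of $b\in e\N f$, we have
\begin{equation}\label{eq link}
b\notin(x-\lambda)\M f+e\M(y-\lambda)\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda\in\Lambda$, and put $e_n=P_{1/n}((x-\lambda)^*)$ and $f_n=P_{1/n}(y-\lambda)$.
If $b$ belongs to the space in \eqref{eq link}, then $\sup_nn\|e_nbf_n\|<\infty$.
For each $m$, the set of $b\in e\N f$ with $\sup_nn\|e_nbf_n\|\leqslant m$ is closed.
It has empty interior, because every $e_n\N f_n$ contains an element of norm one.
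Now apply Baire's theorem.
\end{proof}

\subsection{Free circular elements}

By Popa's theorem \cite{Popa95,Popa14}, for every von Neumann subalgebra $\mathcal B\subseteq\N^\omega$ with separable predual there is a diffuse abelian subalgebra of $\N^\omega$ free from $\mathcal B$.
Applying this twice gives a circular element $c\in\N^\omega$ that is $*$-free from $\mathcal B$.
Circular elements are normalized by $\|c\|_2=1$, so that $\|c\|=2$.
The following two estimates are standard.

\begin{lemma}\label{lem free}
In a tracial von Neumann algebra, let $c$ be a circular element $*$-free from a subalgebra $\mathcal B$.
\begin{enumerate}
\item For $x\in\mathcal B$ and $\delta,\eta>0$, we have $\tau(P_\eta(x+\delta c))\leqslant\eta/\delta$.
\item For projections $e,g\in\mathcal B$ and every vector $\xi$, we have
\[
\|gce\xi\|\geqslant\bigl(\sqrt{\tau(g)}-\sqrt{\tau(e)}\bigr)\|e\xi\|.
\]
\end{enumerate}
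\end{lemma}

\begin{proof}
(1) Let $w$ be a Haar unitary $*$-free from $\mathcal B$ and $c$.
Then $|x+\delta c|$ and $|wx+\delta c|$ have the same distribution, and $wx$ is $R$-diagonal.
By \cite[Proposition~3.5]{HL}, the symmetrization of this distribution is the free convolution of the symmetrized distribution of $|x|$ with the semicircle law of variance $\delta^2$.
Such a convolution has a density bounded by $1/(\pi\delta)$ \cite{Biane}.

(2) In the Fock space model, $c=\ell_1+\ell_2^*$, where $\ell_i^*x\ell_j=\delta_{ij}\tau(x)1$ for $x\in\mathcal B$; see \cite{Shl}.
Then $\|g\ell_1e\xi\|=\sqrt{\tau(g)}\,\|e\xi\|$ and $\|\ell_2^*e\|=\sqrt{\tau(e)}$.
The resulting lower bound for $ec^*gce$ is an inequality in $C^*(\mathcal B,c)$, so it holds in the given algebra.
\end{proof}

\section{Shift blocks}\label{sec blocks}

In this section, we construct a weighted shift in $\N$ with holomorphic commutant over the unit disk $\mathbb D$.
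It will have approximate eigenvectors whose error is exponentially small, although their trace is only polynomially small.
Let
\[
J=\{10,10^3,10^9,10^{27},\ldots\},
\]
where each element is the cube of the preceding one.

\begin{proposition}\label{prop block}
There is a contraction $W\in\N$ with the following properties.
\begin{enumerate}
\item There is an isometric algebra isomorphism $\varphi\mapsto\varphi(W)$ from $H^\infty(\mathbb D)$ onto $\{W\}'\cap\M$ that sends $z$ to $W$. Its range lies in $\N$.
\item $\mu_W$ is the uniform measure on the circle $|z|=1/4$.
\item For each $n\in J$, there are partial isometries $V_{-1},V_0,\ldots,V_n\in\N$ with pairwise orthogonal initial projections and a common final projection of trace at least $n^{-3}/2$ such that
\begin{equation}\label{eq probe}
\Bigl(\sum_{j=0}^nz^jV_j\Bigr)(W-z)=4^{-n-1}V_{-1}-z^{n+1}V_n,\qquad z\in\mathbb C.
\end{equation}
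\end{enumerate}
\end{proposition}

\begin{proof}
By Popa's theorem \cite{Popa81} (see also \cite[Chapter~12]{SS}), $\N$ contains a hyperfinite type $\mathrm{II}_1$ factor $\R_0$ with a Cartan subalgebra that is maximal abelian in $\M$.
Cartan subalgebras of $\R_0$ are conjugate by automorphisms \cite{CFW}.
Hence we may write $\R_0=W^*(u,v)$ with unitaries $u,v$ such that $vu=\alpha uv$, where $\alpha\in\mathbb T$ is not a root of unity, and
\[
\{u\}'\cap\M=W^*(u).
\]

Write $|F|$ for the normalized Haar measure of $F\subseteq\mathbb T$.
For $n\in J$, Rokhlin's lemma gives a set $F_n$ with $|F_n|=n^{-3}$ such that the sets $\alpha^jF_n$, $-1\leqslant j\leqslant n$, are disjoint.
Put
\[
E_n=F_n\setminus\bigcup_{m\in J,\ m>n}\ \bigcup_{|j|\leqslant2m}\alpha^jF_m.
\]
The removed set has measure at most $\sum_{m\in J,\,m>n}5m^{-2}\leqslant10n^{-6}$, so $|E_n|\geqslant n^{-3}/2$.
All the sets $\alpha^jE_n$, with $n\in J$ and $-1\leqslant j\leqslant n$, are pairwise disjoint.

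Let $h=4^{j-n}$ on $\alpha^jE_n$ for $0\leqslant j\leqslant n$, and let $h=1$ elsewhere.
Then
\[
f(z):=\frac{h(\alpha z)}{4h(z)}=
\begin{cases}
1,&z\in\alpha^jE_n,\quad 0\leqslant j<n,\\
4^{-n-1},&z\in\alpha^{-1}E_n,\\
1/4,&\text{otherwise}.
\end{cases}
\]
Define $W=uf(v)$.
In the algebra of operators affiliated with $\M$, we have $W=\frac14HuH^{-1}$, where $H=h(v)$.

(1) If $X\in\M$ commutes with $W$, then $H^{-1}XH$ commutes with the unitary $u$ and is therefore affiliated with $W^*(u)$.
Thus $X$ is affiliated with $\R_0$, and so $X\in\R_0$.
The operator $W$ is injective and noninvertible, and $\|W^n\|=1$ for $n\in J$.
Hence its norm and spectral radius both equal $1$.
For an operator $uf(v)$ with these properties, \cite[Corollary~7.10]{FJMS} gives an isometric isomorphism between its commutant in $\R_0$ and $H^\infty(\mathbb D)$, under which the operator corresponds to $z$.

(2) The Brown measure of $uf(v)$ is uniform on the circle of radius $\exp\int\log|f|$; see \cite[Theorem~5.4]{DS} or \cite[Theorem~5.3]{ZFS}.
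This radius is $1/4$, because $\log h$ is integrable.

(3) Put $V_j=\chi_{E_n}(v)u^{-j}$, whose initial projection is $\chi_{\alpha^jE_n}(v)$.
Then $V_jW=V_{j-1}f(v)$.
This equals $V_{j-1}$ for $1\leqslant j\leqslant n$, and it equals $4^{-n-1}V_{-1}$ for $j=0$.
Summation gives \eqref{eq probe}.
\end{proof}

\begin{definition}\label{def block}
Let $D$ be an open disk with center $\lambda_0$ and radius $\rho$, and let $p\in\N$ be a nonzero projection.
A \emph{shift block over $D$} in $p\N p$ is an operator $S=\lambda_0p+\rho W$, where $W$ is given by Proposition~\ref{prop block} for $p\N p\subseteq p\M p$.
\end{definition}

Such a block satisfies $\{S\}'\cap p\M p=\{\varphi(S)\colon\varphi\in H^\infty(D)\}$ and $\sigma(S)=\overline D$.
Its Brown measure is uniform on the circle with center $\lambda_0$ and radius $\rho/4$, which we call its \emph{Brown circle}.
For $n\in J$ and $\lambda\in D$, put
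\[
w_n(\lambda)=\sum_{j=0}^n\Bigl(\frac{\lambda-\lambda_0}{\rho}\Bigr)^jV_j.
\]
Then $w_n(\lambda)w_n(\lambda)^*$ is a scalar multiple of $V_0V_0^*$, with scalar at least $1$.
Hence there is a projection $g=g_{n,\lambda}\in p\N p$ such that
\begin{equation}\label{eq rank}
w_n(\lambda)^*w_n(\lambda)\geqslant g,\qquad \tau(g)\geqslant\tfrac12\tau(p)n^{-3}.
\end{equation}
For each compact set $K\subseteq D$, there is $\theta\in(0,1)$ such that, uniformly in $n\in J$ and $\lambda\in K$,
\begin{equation}\label{eq error}
\|w_n(\lambda)\|+\|w_n'(\lambda)\|=O(1),\qquad
\|w_n(\lambda)(S-\lambda)\|=O(\theta^n).
\end{equation}

\section{Relative commutants of triangular operators}\label{sec commutant}

In this section, we attach an arbitrary operator to a direct sum of shift blocks and then prove the approximation theorem.
In the first two subsections, $p_1,\ldots,p_k,q\in\N$ are pairwise orthogonal nonzero projections, $S_i\in p_i\N p_i$ is a shift block over a disk $D_i$, and
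\[
p=\sum_{i=1}^kp_i,\qquad S=\bigoplus_{i=1}^kS_i,\qquad\Omega=\bigcup_{i=1}^kD_i.
\]
We write $w_{i,n}$ for the functions $w_n$ associated with $S_i$.

\subsection{A free perturbation}

Let $C_0\in p\N q$ and $A_0\in q\N q$ with $\sigma(A_0)\subseteq\Omega$.
Fix $\delta>0$ such that
\begin{equation}\label{eq delta}
2\delta\sup_{\lambda\notin\Omega}\|(A_0-\lambda)^{-1}\|<1.
\end{equation}
Choose a circular element $c_1$ of $(q\N q)^\omega=q\N^\omega q$ that is $*$-free from $q\N q$.
Then choose a circular element $c_2$ of $\N^\omega$ that is $*$-free from $\mathcal B=W^*(\N,c_1)$.
Put
\begin{equation}\label{eq model}
A=A_0+\delta c_1,\qquad C=C_0+\delta pc_2q.
\end{equation}
By \eqref{eq delta}, $\sigma(A)\subseteq\Omega$.
By Lemma~\ref{lem free}(1), applied in $q\N^\omega q$,
\begin{equation}\label{eq wegner}
\tau(P_\eta(A-\lambda))\leqslant\eta/\delta,\qquad\lambda\in\mathbb C,\quad\eta>0.
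\end{equation}
The following lemma shows that $w_{i,n}(\lambda)C$ detects every approximate eigenvector of $A$, with only a polynomial loss.

\begin{lemma}\label{lem hautus}
There is $\kappa>0$ such that, for all $1\leqslant i\leqslant k$, $\lambda\in D_i$, and $n\in J$,
\[
K_{i,n}(\lambda):=|A-\lambda|^2+|w_{i,n}(\lambda)C|^2\geqslant\kappa n^{-9}q.
\]
\end{lemma}

\begin{proof}
Let $g\leqslant p_i$ be as in \eqref{eq rank}.
Put
\[
r=\tau(g),\qquad\eta=\delta r/10,\qquad e=P_\eta(A-\lambda)\in\mathcal B.
\]
By \eqref{eq wegner}, $\tau(e)\leqslant r/10$.
Subtract from $g$ the range projection of $gC_0e$.
This gives a projection $g_1\in\mathcal B$ with $g_1\leqslant g$, $\tau(g_1)\geqslant9r/10$, and $g_1C_0e=0$.
Thus $g_1Ce=\delta g_1c_2e$.
For a vector $\xi=q\xi$, Lemma~\ref{lem free}(2) gives
\[
\tfrac12\delta\sqrt r\,\|e\xi\|\leqslant\|g_1Ce\xi\|
\leqslant\|gC\xi\|+\|C\|\,\|(q-e)\xi\|.
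\]
Moreover, $\|(q-e)\xi\|\leqslant\eta^{-1}\|(A-\lambda)\xi\|$ and $\|gC\xi\|\leqslant\|w_{i,n}(\lambda)C\xi\|$.
Since $r\leqslant1$, it follows that
\[
\|\xi\|\leqslant\kappa_1r^{-3/2}\bigl(\|(A-\lambda)\xi\|+\|w_{i,n}(\lambda)C\xi\|\bigr),
\]
where $\kappa_1$ depends only on $\delta$ and $\|C\|$.
Square this inequality and use $r\geqslant\tau(p_i)n^{-3}/2$.
\end{proof}

We now come to the main step.
We show that $X(A-\lambda)^{-1}$ extends to an almost holomorphic function on the whole plane whenever $X$ solves the equations below.
No freeness is assumed for $X$ or $Y$.

\begin{lemma}\label{lem dbar}
Let $A,C$ be as in \eqref{eq model}.
If $X\in q\M^\omega q$ and $Y\in p\M^\omega q$ satisfy
\begin{equation}\label{eq system}
XA=AX,\qquad CX=YA-SY,
\end{equation}
then $X=0$.
\end{lemma}

\begin{proof}
Choose smooth functions $\psi_i$ with compact support in $D_i$ such that $\psi_0=1-\sum_{i=1}^k\psi_i$ vanishes near $\sigma(A)$.
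Choose $\theta<1$ for which \eqref{eq error} holds on the support of each $\psi_i$, $i\geqslant1$.
All constants implied below are independent of $n$ and $\lambda$.

Fix $n\in J$.
For $\lambda\in D_i$, write
\[
w_i=w_{i,n}(\lambda),\qquad G_i=w_iC,\qquad\Delta_i=w_i(S-\lambda),\qquad K_i=K_{i,n}(\lambda).
\]
The first three are polynomials in $\lambda$.
The second equation in \eqref{eq system} gives
\[
G_iX=w_iY(A-\lambda)-\Delta_iY.
\]
Define a smooth function on $D_i$ by
\[
\Phi_i(\lambda)=K_i^{-1}\bigl((A-\lambda)^*X+G_i^*w_iY\bigr).
\]
Since $X$ commutes with $A$, we obtain
\[
\Phi_i(\lambda)(A-\lambda)
=K_i^{-1}\bigl(|A-\lambda|^2X+G_i^*G_iX+G_i^*\Delta_iY\bigr)
=X+K_i^{-1}G_i^*\Delta_iY.
\]
Let $\Phi_0(\lambda)=X(A-\lambda)^{-1}$ off $\sigma(A)$, and put $\Phi=\sum_{i=0}^k\psi_i\Phi_i$.
This function is smooth on $\mathbb C$, and
\begin{equation}\label{eq Phi}
\Phi(\lambda)(A-\lambda)=X+\sum_{i=1}^k\psi_iK_i^{-1}G_i^*\Delta_iY.
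\end{equation}

On the support of $\psi_i$, Lemma~\ref{lem hautus} and \eqref{eq error} give
\[
\|K_i^{-1}\|=O(n^9),\qquad
\|\db(K_i^{-1})\|=\|K_i^{-1}(\db K_i)K_i^{-1}\|=O(n^{18}).
\]
There we also have $\|\Delta_i\|=O(\theta^n)$ and $\db\Delta_i=0$, while $w_i$, $G_i$, and their first derivatives are $O(1)$.
Apply $\db$ to the definition of $\Phi$ and to \eqref{eq Phi}.
Since $A-\lambda$ is holomorphic in $\lambda$, we get
\begin{equation}\label{eq two}
\|\db\Phi(\lambda)\|=O(n^{18}),\qquad
\|\db\Phi(\lambda)\,(A-\lambda)\|=O(n^{18}\theta^n).
\end{equation}

Let $\eta=\theta^{2n/3}$ and $e=P_\eta((A-\lambda)^*)$.
Then $\tau(e)\leqslant\eta/\delta$ by \eqref{eq wegner}, and $q-e\leqslant\eta^{-2}(A-\lambda)(A-\lambda)^*$.
Splitting $\db\Phi=(\db\Phi)e+(\db\Phi)(q-e)$ and using \eqref{eq two}, we find
\[
\|\db\Phi(\lambda)\|_2
\leqslant\|\db\Phi(\lambda)\|\sqrt{\eta/\delta}+\eta^{-1}\|\db\Phi(\lambda)\,(A-\lambda)\|
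=O(n^{18}\theta^{n/3}).
\]

Finally, $\Phi=\Phi_0$ outside a compact subset of $\Omega$.
Thus $\db\Phi$ is supported in $\Omega$, and Stokes' theorem on a large disk gives
\[
-2\pi iX=\oint\Phi(\lambda)\,d\lambda=2i\int_\Omega\db\Phi\,dm,
\]
where $m$ is area measure.
Hence $\|X\|_2=O(n^{18}\theta^{n/3})$.
Letting $n\to\infty$ in $J$ proves that $X=0$.
\end{proof}

\subsection{Generic perturbations}

The system \eqref{eq system} is linear in $(X,Y)$.
This allows us to return from the ultrapower by a category argument.

\begin{proposition}\label{prop generic}
Let $\mathcal U$ be the norm open set of pairs $(C,A)\in p\N q\times q\N q$ with $\sigma(A)\subseteq\Omega$.
For all $(C,A)$ in a dense $G_\delta$ subset of $\mathcal U$, the following hold.
\begin{enumerate}
\item Every solution $(X,Y)\in q\M q\times p\M q$ of \eqref{eq system} has $X=0$.
\item $S$ and $A$ are disjoint.
\end{enumerate}
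\end{proposition}

\begin{proof}
(1) Let $\mathcal F_{m,l}$ be the set of pairs in $\mathcal U$ for which \eqref{eq system} has a solution with
\begin{equation}\label{eq witness}
\|X\|\leqslant m,\qquad\|Y\|\leqslant m,\qquad\operatorname{Re}\tau(a_lX)\geqslant1.
\end{equation}
Every pair for which (1) fails lies in some $\mathcal F_{m,l}$.
Each $\mathcal F_{m,l}$ is closed in $\mathcal U$, by weak compactness of the unit ball of $\M$.

Suppose that $(C_0,A_0)$ is an interior point of $\mathcal F_{m,l}$.
Choose $\delta$ satisfying \eqref{eq delta} and so small that $\mathcal F_{m,l}$ contains every pair whose entries are within $2\delta$ of $C_0$ and $A_0$.
Represent $c_1$ and $c_2$ in \eqref{eq model} by sequences of norm at most $2$ in $q\N q$ and $\N$.
Then the pair \eqref{eq model} is represented by a sequence in $\mathcal F_{m,l}$.
The corresponding solutions define a solution of \eqref{eq system} in $\M^\omega$ that satisfies \eqref{eq witness}.
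This contradicts Lemma~\ref{lem dbar}.
Thus each $\mathcal F_{m,l}$ is nowhere dense.

(2) Consider the set of pairs for which $Sw=wA$ has a solution $w\in p\M q$ with $\|w\|\leqslant m$ and $\operatorname{Re}\tau(a_lw)\geqslant1$.
It is again closed.
The union $\Gamma$ of the Brown circles of the $S_i$ has area zero.
By Fubini's theorem, $\mu_{A+t}(\Gamma)=0$ for almost every $t\in\mathbb C$, and for these $t$ the operators $S$ and $A+t$ are disjoint by Lemma~\ref{lem disjoint}.
So this set is nowhere dense.
The equation $w'S=Aw'$ is handled in the same way.
Baire's theorem completes the proof.
\end{proof}

\subsection{The approximation theorem}

An \emph{$H^\infty(\Omega)$-calculus} for an operator $x$ in a corner of $\N$ is a bounded unital homomorphism $\varphi\mapsto\varphi(x)$ from $H^\infty(\Omega)$ into that corner which sends $z$ to $x$.
If $\sigma(x)\subseteq\Omega$, we always use the Riesz calculus.
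The next lemma extends such a calculus to a triangular matrix.

\begin{lemma}\label{lem calculus}
Let $\Omega$ be a bounded open set, and let $x,y$ be disjoint operators in orthogonal corners of $\N$.
Suppose that one of them has an $H^\infty(\Omega)$-calculus and the other has spectrum in $\Omega$.
Then every operator $T=\left(\begin{smallmatrix}x&b\\0&y\end{smallmatrix}\right)$ in $\N$ has an $H^\infty(\Omega)$-calculus of the form
\[
\varphi(T)=\begin{pmatrix}\varphi(x)&b_\varphi\\0&\varphi(y)\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
For $\zeta\in\Omega$, put $\varphi_\zeta(z)=(\varphi(z)-\varphi(\zeta))/(z-\zeta)$.
The map $\zeta\mapsto\varphi_\zeta$ is holomorphic with values in $H^\infty(\Omega)$, and $\|\varphi_\zeta\|\leqslant2\|\varphi\|/\operatorname{dist}(\zeta,\partial\Omega)$.
According as $\sigma(y)\subseteq\Omega$ or $\sigma(x)\subseteq\Omega$, let $\gamma$ be a cycle surrounding that spectrum in $\Omega$, and put
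\[
b_\varphi=\frac1{2\pi i}\int_\gamma\varphi_\zeta(x)\,b\,(\zeta-y)^{-1}d\zeta
\qquad\text{or}\qquad
b_\varphi=\frac1{2\pi i}\int_\gamma(\zeta-x)^{-1}b\,\varphi_\zeta(y)\,d\zeta.
\]
In the first case, $(x-\zeta)\varphi_\zeta(x)=\varphi(x)-\varphi(\zeta)$ and $\int_\gamma\varphi_\zeta\,d\zeta=0$ yield
\[
xb_\varphi-b_\varphi y
=\frac1{2\pi i}\int_\gamma(\varphi(x)-\varphi(\zeta))\,b\,(\zeta-y)^{-1}d\zeta
=\varphi(x)b-b\varphi(y).
\]
The same identity holds in the second case by the symmetric computation.
Thus $\varphi\mapsto\varphi(T)$ is a bounded linear map into the commutant of $T$.
By Lemma~\ref{lem disjoint}(2), elements of this commutant are determined by their diagonals.
Hence the map is unital, multiplicative, and sends $z$ to $T$.
\end{proof}

We can now prove Theorem~\ref{B}, in a form adapted to the inclusion $\N\subseteq\M$.

\begin{theorem}\label{thm main}
Let $T\in\N$ and $\varepsilon>0$.
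There exist an admissible set $\Omega$ and an operator $T'\in\N$ with $\|T'-T\|<\varepsilon$ such that
\begin{enumerate}
\item $\sigma(T)\subseteq\Omega\subseteq\{z\colon\operatorname{dist}(z,\sigma(T))<\varepsilon\}$, and every component of $\Omega$ meets $\sigma(T)$;
\item $T'$ has holomorphic commutant over $\Omega$ in $\M$;
\item for some nonzero projection $e\in\N$, the operator $T'e$ is a shift block in $e\N e$ over a disk contained in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: a triangular form.}
Let $\rho=\varepsilon/5$.
Cover $\sigma(T)$ by finitely many open disks of radius $\rho$ with distinct centers $\lambda_1,\ldots,\lambda_k\in\sigma(T)$.
Enlarge them to concentric disks $D_i$ of radii less than $2\rho$ so that $\Omega=\bigcup_iD_i$ is admissible.
Then (1) holds.
Let $\mathcal E$ be the set of pairs $\nu=(i,j)$ with $i\leqslant j$ and $D_i\cap D_j\ne\varnothing$, and put $\lambda_\nu=\lambda_i$.

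Apply Lemma~\ref{lem corner} to the list of all $\lambda_\nu$ and all $\lambda_i$.
We obtain projections $p_\nu$, $p_i$, and $q$, and an operator
\[
T_0=\begin{pmatrix}\sum_\nu\lambda_\nu p_\nu&0&B'\\0&\sum_i\lambda_ip_i&C_0\\0&0&A_0\end{pmatrix}
\]
with $\|T-T_0\|<\rho$ and $\sigma(A_0)\subseteq\Omega$.

\textbf{Step 2: the perturbation.}
Let $S_i\in p_i\N p_i$ be a shift block over $D_i$, and let $S=\bigoplus_iS_i$.
Choose $(C,A)$ as in Proposition~\ref{prop generic} with $\|C-C_0\|+\|A-A_0\|<\rho$.

For $\nu=(i,j)\in\mathcal E$, choose a disk $D_\nu$ with $\overline{D_\nu}\subseteq D_i\cap D_j$ and a shift block $L_\nu\in p_\nu\N p_\nu$ over $D_\nu$.
By avoiding countably many radii, we arrange that the Brown circles of all the $L_\nu$ and $S_i$ are distinct, and that those of the $L_\nu$ are $\mu_A$-null.
Let $L=\bigoplus_\nu L_\nu$.
Then the operators $L_\nu$, $S_i$, and $A$ are pairwise disjoint.
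The Brown measure of $L$ is also singular to $\mu_S+\mu_A$.

For $\nu=(i,j)$ and $s\in\{i,j\}$, choose $B_{\nu s}\in p_\nu\N p_s$ by Lemma~\ref{lem link}, with $x=L_\nu$, $y=S_s$, and $\Lambda$ a countable dense subset of $D_\nu$.
Take these entries so small that their sum $B$ has norm less than $\rho$.
Put
\[
T'=\begin{pmatrix}L&B&B'\\0&S&C\\0&0&A\end{pmatrix}.
\]
Every shift block is within $2\rho$ of the scalar it replaces.
Hence $\|T'-T_0\|<4\rho$ and $\|T'-T\|<\varepsilon$.
Assertion (3) holds with $e=p_{(1,1)}$.

\textbf{Step 3: the functional calculus.}
The operator $S$ has the $H^\infty(\Omega)$-calculus $\varphi(S)=\bigoplus_i(\varphi|_{D_i})(S_i)$, and $\sigma(A)\cup\sigma(L)\subseteq\Omega$.
Apply Lemma~\ref{lem calculus} first to $\left(\begin{smallmatrix}S&C\\0&A\end{smallmatrix}\right)$, and then to $T'$.
We obtain an $H^\infty(\Omega)$-calculus for $T'$ in which $\varphi(T')$ has diagonal $\varphi(L),\varphi(S),\varphi(A)$.
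It is injective, since $\|\varphi(S)\|=\|\varphi\|_\infty$.

\textbf{Step 4: the commutant.}
Let $X\in\{T'\}'\cap\M$.
By Lemma~\ref{lem disjoint}(2),
\[
X=\begin{pmatrix}X_L&Z&Z'\\0&X_S&Y\\0&0&X_A\end{pmatrix},
\]
and the diagonal entries commute with $L$, $S$, and $A$.
Since the shift blocks are pairwise disjoint, we have
\[
X_L=\bigoplus_\nu\varphi_\nu(L_\nu),\qquad X_S=\bigoplus_i\varphi_i(S_i)
\]
for some $\varphi_\nu\in H^\infty(D_\nu)$ and $\varphi_i\in H^\infty(D_i)$.
For $\nu=(i,j)$ and $s\in\{i,j\}$, the $(\nu,s)$ entry of $T'X=XT'$ is
\[
\varphi_\nu(L_\nu)B_{\nu s}-B_{\nu s}\varphi_s(S_s)=L_\nu Z_{\nu s}-Z_{\nu s}S_s.
\]
For $\lambda\in D_\nu$, the functions $\varphi_\nu-\varphi_\nu(\lambda)$ and $\varphi_s-\varphi_s(\lambda)$ are divisible by $z-\lambda$.
Therefore
\[
(\varphi_\nu(\lambda)-\varphi_s(\lambda))B_{\nu s}\in(L_\nu-\lambda)\M p_s+p_\nu\M(S_s-\lambda).
\]
By \eqref{eq link}, $\varphi_i=\varphi_\nu=\varphi_j$ on $D_\nu$.
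As $D_i\cap D_j$ is connected, $\varphi_i=\varphi_j$ there.
Thus all these functions are restrictions of a single $\varphi\in H^\infty(\Omega)$.

Replacing $X$ by $X-\varphi(T')$, we may assume that $X_L=0$ and $X_S=0$.
The $(2,3)$ entry of $T'X=XT'$ now reads $SY+CX_A=YA$.
By Proposition~\ref{prop generic}(1), $X_A=0$.
The diagonal of $X$ vanishes, so $X=0$ by Lemma~\ref{lem disjoint}(2).
This proves (2).
\end{proof}

\section{Strongly irreducible operators}\label{sec SI}

In this section, we prove Theorem~\ref{A}.
Its first part is the case $\N=\M$ of the following result.

\begin{theorem}\label{thm closure}
The operators in $\N$ that are strongly irreducible relative to $\M$ have norm closure $\Conn(\N)$.
\end{theorem}

\begin{proof}
Operators with disconnected spectrum form an open set, and each of them commutes with a nontrivial Riesz idempotent.
Conversely, if $\sigma(T)$ is connected, then the set $\Omega$ in Theorem~\ref{thm main} is connected.
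Hence $\{T'\}'\cap\M\cong H^\infty(\Omega)$ has no nontrivial idempotents.
\end{proof}

For the generic statement we need to control idempotents that only asymptotically commute with $T'$.
These may well be nontrivial, for example when $\M$ has property $\Gamma$.
The next lemma shows that their weak limits are scalars.

\begin{lemma}\label{lem weak}
Let $T'$ be as in Theorem~\ref{thm main}, with $\Omega$ connected.
If $E\in\M^\omega$ is an idempotent commuting with $T'$, then $\tau(aE)=\tau(a)\tau(E)$ for every $a\in\M$.
\end{lemma}

\begin{proof}
The conditional expectation of $E$ onto $\M$ commutes with $T'$, so it equals $\varphi(T')$ for some $\varphi\in H^\infty(\Omega)$.
We must show that $\varphi$ is constant.
It suffices to prove that $\varphi(\lambda)$ is real for every $\lambda$ in the disk given by Theorem~\ref{thm main}(3).

Fix such a $\lambda$, and put $d(\eta)=\tau(P_\eta(T'-\lambda))$.
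Apply \eqref{eq rank} and \eqref{eq error} to the block $T'e$, and recall that $\tau(P_\eta(x))=\tau(P_\eta(x^*))$.
We obtain constants $\kappa>0$ and $\theta<1$ with
\begin{equation}\label{eq thick}
d(\kappa\theta^n)\geqslant\tfrac12\tau(e)n^{-3},\qquad n\in J.
\end{equation}
Consequently, for each $j\geqslant2$ there is $\eta_j\in(0,1/j)$ such that
\[
d(j\eta_j)\leqslant(1+1/j)\,d(\eta_j).
\]
Otherwise, iteration would give $d(\eta)=O(\eta^\beta)$ for some $\beta>0$, contrary to \eqref{eq thick}.

Let $e_j=P_{\eta_j}(T'-\lambda)$ and $f_j=P_{j\eta_j}(T'-\lambda)$.
Since $\|(T'-\lambda)Ee_j\|\leqslant\eta_j\|E\|$, we have $\|(1-f_j)Ee_j\|\leqslant\|E\|/j$.
Together with $\tau(f_j-e_j)\leqslant\tau(e_j)/j$, this yields
\[
\|(1-e_j)Ee_j\|_2\leqslant\|E\|\,(j^{-1}+j^{-1/2})\,\|e_j\|_2.
\]
The elements $x_j=e_jEe_j$ satisfy $x_j-x_j^2=e_jE(1-e_j)Ee_j$.
Hence they define an idempotent in the ultraproduct of the algebras $e_j\M^\omega e_j$ with their normalized traces.
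The trace of an idempotent equals that of its range projection, so $\lim_\omega\tau(x_j)/\tau(e_j)$ is real.

On the other hand, $e_j\in\M$ and $\varphi(T')-\varphi(\lambda)=\varphi_\lambda(T')(T'-\lambda)$, with $\varphi_\lambda$ as in the proof of Lemma~\ref{lem calculus}.
Therefore
\[
\frac{\tau(x_j)}{\tau(e_j)}=\frac{\tau(\varphi(T')e_j)}{\tau(e_j)}=\varphi(\lambda)+O(\eta_j).
\]
Thus $\varphi(\lambda)$ is real.
\end{proof}

We deduce the second part of Theorem~\ref{A}.

\begin{theorem}\label{thm residual}
There is a dense $G_\delta$ subset of $\Conn(\N)$ all of whose elements are strongly irreducible relative to $\M$.
\end{theorem}

\begin{proof}
Let $\mathcal G_{m,l}$ consist of those $T\in\Conn(\N)$ for which there is $\eta>0$ such that
\[
|\tau(a_lE)-\tau(a_l)\tau(E)|<1/m
\]
for every idempotent $E\in\M$ with $\|E\|\leqslant m$ and $\|TE-ET\|_2<\eta$.
This set is norm open in $\Conn(\N)$.
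If $T\in\mathcal G=\bigcap_{m,l}\mathcal G_{m,l}$, then every idempotent $E\in\{T\}'\cap\M$ equals $\tau(E)1$.
So $T$ is strongly irreducible relative to $\M$.

Let $T'$ be as in Lemma~\ref{lem weak}.
If $T'\notin\mathcal G_{m,l}$, then there are idempotents $E_n\in\M$ with
\[
\|E_n\|\leqslant m,\qquad\|T'E_n-E_nT'\|_2\to0,\qquad|\tau(a_lE_n)-\tau(a_l)\tau(E_n)|\geqslant1/m.
\]
The idempotent $(E_n)\in\M^\omega$ contradicts that lemma.
Hence $T'\in\mathcal G$, and $\mathcal G$ is dense by Theorem~\ref{thm main}.
\end{proof}

\begin{remark}
Some separability assumption is necessary in Theorem~\ref{A}.
Every operator in $\R^\omega$ commutes with a nontrivial projection, so this factor has no strongly irreducible operators.
\end{remark}

\section{Jordan decompositions and $K_0$-groups}\label{sec K0}

In this section, we prove Theorem~\ref{C}.
A \emph{finite strongly irreducible decomposition} of $T^{(n)}$ is a finite family of idempotents in $M_n(\{T\}'\cap\M)$, with sum $1$ and pairwise products zero, each of which is primitive in that algebra.
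We use two known results.

First, each component $\Omega_s$ of an admissible set is bounded by finitely many disjoint Jordan curves.
Hence $H^\infty(\Omega_s)$ is projective free \cite[Theorem~1.5]{BS}.
That is, $V(H^\infty(\Omega_s))\cong\mathbb N$, with generator $[1]$.

Second, we use the criterion of Cao, Fang, and Jiang \cite{CFJ} in the algebraic form \cite[Theorem~A.3]{FJMS}.
If $V(\{T\}'\cap\M)\cong\mathbb N^m$, then any two finite strongly irreducible decompositions of $T^{(n)}$ are conjugate, after a permutation, by an invertible element of $M_n(\{T\}'\cap\M)$.

\begin{proof}[Proof of Theorem~\ref{C}]
The components $\Omega_1,\ldots,\Omega_m$ have disjoint closures, and
\[
\{T\}'\cap\M\cong\bigoplus_{s=1}^mH^\infty(\Omega_s).
\]
Assertion (2) follows from the two results above.
Let $E_s$ be the idempotent corresponding to $\chi_{\Omega_s}$, and put $X=(\sum_sE_s^*E_s)^{1/2}$.
The operators $XE_sX^{-1}$ are orthogonal projections that reduce $XTX^{-1}$.
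The corresponding summands have holomorphic commutants over the sets $\Omega_s$, which proves (1).

For (3), let $\mathcal A=\{T_1\oplus T_2\}'\cap M_2(\M)$, and let $e_1,e_2\in\mathcal A$ be the diagonal projections.
If $T_1$ and $T_2$ are similar, then $\mathcal A\cong M_2(\{T_1\}'\cap\M)$ and $K_0(\mathcal A)\cong\mathbb Z$.

Conversely, suppose that $K_0(\mathcal A)\cong\mathbb Z$.
The linear span $\mathcal I$ of $e_1\mathcal Ae_2\mathcal Ae_1$ is an ideal of the commutative Banach algebra $e_1\mathcal Ae_1$.
If it is proper, it is annihilated by a character $\chi$.
Then $x\mapsto\chi(e_1xe_1)$ is a character of $\mathcal A$ with values $1$ at $e_1$ and $0$ at $e_2$.
Since the trace of $e_2$ is nonzero, $[e_1]$ and $[e_2]$ are independent over $\mathbb Z$, a contradiction.

Hence $e_1=\sum_{i=1}^nx_iy_i$ with $x_i\in e_1\mathcal Ae_2$ and $y_i\in e_2\mathcal Ae_1$.
So $e_1$ is equivalent to the idempotent $(y_ix_j)_{i,j}\in M_n(e_2\mathcal Ae_2)$.
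By projective freeness, $[e_1]=r[e_2]$ in $V(\mathcal A)$ for some $r\in\mathbb N$, and comparing traces gives $r=1$.
An equivalence between $e_1$ and $e_2$ in $\mathcal A$ is an invertible element of $\M$ intertwining $T_1$ and $T_2$.
\end{proof}

\section{Strong generators}\label{sec SG}

In this section, we prove Theorem~\ref{D} by adding one more diagonal entry to the construction of Section~\ref{sec commutant}.
We take $\N=\R$.
By \cite[Theorem~C(1)]{FJMS}, for each nonzero projection $p_0\in\R$ there is a strong generator of $p_0\R p_0$ that is strongly irreducible relative to $p_0\M p_0$.
Both properties are preserved by nonconstant affine maps.

\begin{proof}[Proof of Theorem~\ref{D}]
By Theorem~\ref{thm closure}, it remains to approximate a given $T\in\Conn(\R)$.
Fix $\rho>0$, and choose the disks $D_i$ as in Step~1 of the proof of Theorem~\ref{thm main}.
Number them so that $\partial D_1$ meets $\partial\Omega$.
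When applying Lemma~\ref{lem corner}, add one more copy of $\lambda_1$ to the list, and call its projection $p_0$.
Then
\[
T_0=\begin{pmatrix}\lambda_1p_0&b_0\\0&T_0'\end{pmatrix},\qquad\|T-T_0\|<\rho.
\]
Carry out Steps~2--4 for $T_0'$ in the corner of $1-p_0$.
This gives an operator $T_1$ with $\|T_1-T_0'\|<4\rho$ that has holomorphic commutant over the connected set $\Omega$ in $(1-p_0)\M(1-p_0)$.

The measure $\mu_{T_1}$ is supported on finitely many Brown circles together with $\sigma(A)$.
This is a compact subset of $\Omega$.
Hence there is a closed disk $D_0\subseteq D_1$ with $\mu_{T_1}(D_0)=0$.
Let $Z$ be a strong generator of $p_0\R p_0$ as above, rescaled so that its distance from the center of $D_0$ is less than the radius of $D_0$.
Then $Z$ and $T_1$ are disjoint, $\sigma(Z)\subseteq\sigma(T_1)$, and $\|Z-\lambda_1p_0\|<2\rho$.
By Lemma~\ref{lem link}, there is $b\in p_0\R(1-p_0)$ with $\|b-b_0\|<\rho$ that is not of the form $ZY-YT_1$ with $Y\in p_0\M(1-p_0)$.
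Put
\[
T'=\begin{pmatrix}Z&b\\0&T_1\end{pmatrix},\qquad\text{so that}\qquad\|T'-T\|<6\rho.
\]

Let $E\in\{T'\}'\cap\M$ be an idempotent.
It is upper triangular, and each diagonal entry is $0$ or the identity of its corner.
Replacing $E$ by $1-E$ if necessary, assume that $E_{22}=0$.
Then $E_{11}b=ZE_{12}-E_{12}T_1$, so $E_{11}=0$ by the choice of $b$.
By Lemma~\ref{lem disjoint}(2), $E=0$.
Thus $T'$ is strongly irreducible relative to $\M$.

Now let $X\in\R$ be invertible, $T''=XT'X^{-1}$, and $\mathcal P=W^*(T'')$.
Since $T''$ is strongly irreducible, $\mathcal P$ is a factor.
The range projection of $Xp_0$ is unitarily equivalent to $p_0$.
After multiplying $X$ on the left by a unitary of $\R$, we may therefore assume that $X_0=Xp_0$ is an invertible element of $p_0\R p_0$.
Then $p_0$ is $T''$-invariant, with restriction $X_0ZX_0^{-1}$.
Moreover, $\mu_{T''}(D_0)=\mu_{T'}(D_0)=\tau(p_0)$.
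It follows that
\[
p_0=Q(T'',D_0)\in\mathcal P.
\]
Since $Z$ is a strong generator, $p_0\mathcal Pp_0=p_0\R p_0$.
As $\mathcal P$ is a factor, there are finitely many partial isometries $v_i\in\mathcal P$ with $v_i^*v_i\leqslant p_0$ and $\sum_iv_iv_i^*=1$.
Every $x\in\R$ then equals $\sum_{i,j}v_i(v_i^*xv_j)v_j^*\in\mathcal P$.
Hence $T'$ is a strong generator of $\R$.
\end{proof}

\begin{remark}
In \cite[Theorem~C(3)]{FJMS}, the index of each irreducible subfactor $\R_0\subseteq\R$ is realized as $[\R:W^*(T)]$ for some strongly irreducible $T$.
Applied to $\R_0\subseteq\R$, Theorem~\ref{D} shows that the strongly irreducible operators $T\in\R$ with $W^*(T)=\R_0$ are norm dense in $\Conn(\R_0)$.
\end{remark}

\end{document}
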